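\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{req}[thm]{Requirement}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcJ}{\mathcal{J}}
\renewcommand{\vec}{\mathbf}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\bin}{bin}
\newcommand{\Mem}{\mathrm{Mem}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Dig}{\mathrm{Dig}}
\newcommand{\Prod}{\mathrm{Prod}}
\newcommand{\All}{\mathop{\mathrm{All}}\nolimits}

\title[Fixed-Parameter Decidability of $k$-Negations Fragments]{On Fixed-Parameter Decidability of $k$-Negations Fragments of First-Order Theories}
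\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haase, Mansutti and Pouly \emph{[Log.\ Methods Comput.\ Sci.\ 22(1) (2026)]} proved that, for every fixed $k$, formulae of weak Presburger arithmetic and of weak linear real arithmetic with $k$ negations can be decided in polynomial time. The degree of their polynomial may depend on $k$. We show that both problems are fixed-parameter tractable and determine the dependence on the parameter. Time $(\tow(k)\cdot n)^{O(1)}$ suffices, where $\tow(k)$ is a tower of $k$ twos, and every algorithm running in time $f(k)\cdot n^{O(1)}$ has $f(k)\geq\tow(k-O(1))$. The lower bound needs no complexity-theoretic assumption. Weak Presburger arithmetic is in PTIME with fewer than $\log^* n$ negations, and NEXPTIME-hard with $\log^* n+O(1)$ negations.

We also classify all expansions of weak Presburger arithmetic by finitely many relations: either the same upper bound holds, or four negations give NP-hardness. For octagon arithmetic, which the same authors proposed as a further candidate for tractability, two negations give NP-hardness.
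\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Tractable fragments of arithmetic theories are rare once quantifiers may alternate. Presburger arithmetic, the theory of $(\ZZ,0,1,+,\leq)$, illustrates this well. Its existential sentences in a fixed number of variables can be decided in polynomial time~\cite{Sca84}. With three blocks of quantifiers it is NP-hard, even if the numbers of variables and of inequalities are both fixed~\cite{NP22}.

Haase, Mansutti and Pouly~\cite{HMP26} found that the picture changes when the order is removed. They consider formulae built from atomic formulae with $\exists$, $\land$ and $\lnot$, and they bound only the number $k$ of negation symbols. Their main theorems concern \emph{weak Presburger arithmetic} (weak PA), the theory of $(\ZZ,0,1,+,=)$, and \emph{weak linear real arithmetic} (weak LRA), the theory of $(\RR,0,1,+,=)$. In both, satisfiability is in PTIME for each fixed $k$. Their analysis gives a running time $n^{G(k)}$ for an unspecified function $G$. It leaves open whether $k$ can be taken out of the exponent, how many negations can be afforded in polynomial time, and whether richer theories are tractable as well.

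We answer these three questions. Put $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$, and let $\log^* n$ be the least $k$ with $\tow(k)\geq n$.

\begin{thm}\label{thm:main}
The following hold both for weak PA and for weak LRA.
\begin{enumerate}
\item Satisfiability of formulae of size $n$ with at most $k$ negations can be decided in time $(\tow(k)\cdot n)^{O(1)}$, where the exponent is an absolute constant.
\item If an algorithm solves this problem in time $f(k)\cdot n^{O(1)}$, then there is a constant $C$ such that $f(k)\geq\tow(k-C)$ for all sufficiently large $k$.
\end{enumerate}
\end{thm}

Thus each negation costs exactly one exponential, up to an additive constant in the height of the tower. Over the integers, the loss of tractability is abrupt.

\begin{thm}\label{thm:threshold}
Satisfiability for weak PA is in PTIME on formulae with fewer than $\log^* n$ negations, where $n$ is the size of the formula. There is a constant $C$ such that it is NEXPTIME-hard on formulae with at most $\log^* n+C$ negations.
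\end{thm}

Both lower bounds come from a fact about equality that is the main new ingredient of this paper. A formula of size $n$ with $q$ blocks of quantifiers can be rewritten, in polynomial time, into an equivalent formula over $\exists,\land,\lnot$ with only $q+\log^* n+O(1)$ negations (Theorem~\ref{thm:compress}).

Our third result shows that weak PA is a maximal tractable theory. A \emph{shifted lattice} is a coset of a subgroup of some $\ZZ^d$. Shifted lattices are already definable in weak PA without negation.

\begin{thm}\label{thm:dichotomy}
Let $R_1,\dots,R_t$ be arbitrary relations on $\ZZ$, and consider satisfiability over the structure $(\ZZ,0,1,+,=,R_1,\dots,R_t)$. If every $R_i$ is empty or a shifted lattice, then formulae of size $n$ with at most $k$ negations can be decided in time $(\tow(k)\cdot n)^{O(1)}$. Otherwise, the problem is NP-hard for formulae with four negations.
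\end{thm}

The simplest instance of the hardness phenomenon is \emph{octagon arithmetic}, the theory of $\ZZ$ with atomic formulae $\pm x\pm y\leq c$ for $c\in\ZZ$~\cite{Min06}. The conclusion of~\cite{HMP26} suggests it as the next theory to which the framework of that paper might be applied. This cannot be done unless $\mathrm{P}=\mathrm{NP}$.

\begin{prop}\label{prop:octagon}
Satisfiability for octagon arithmetic with two negations is NP-hard.
\end{prop}

\begin{proof}
Given a graph $(V,E)$, consider the following formula in the variables $x_v$, $v\in V$:
\[
\bigwedge_{u\neq v}x_u-x_v\leq 2\ \land\ \lnot\exists(l_e,h_e)_{e\in E}\Big(\bigwedge_{e\in E}\bigwedge_{v\in e}(l_e-x_v\leq0\land x_v-h_e\leq0)\ \land\ \lnot\bigwedge_{e\in E}l_e-h_e\leq-1\Big).
\]
The first conjunct places all $x_v$ among three consecutive integers. The existential subformula asks for an interval $[l_e,h_e]$ for each edge, containing the values of both its ends, such that at least one interval is a single point. Such intervals exist if and only if $x_u=x_v$ for some edge $\{u,v\}$. Hence the formula is satisfiable if and only if the graph is 3-colourable.
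\end{proof}

\subsection{Structure of this paper}
Section~\ref{sec:prelim} fixes notation. The first part of the paper is algorithmic. Section~\ref{sec:framework} gives sufficient conditions for fixed-parameter tractability, and Section~\ref{sec:inst} verifies them for weak PA and weak LRA. It also treats the third theory studied in~\cite{HMP26}, Presburger arithmetic with one variable per inequality. The second part contains the lower bounds. Section~\ref{sec:compress} shows how to save negations, Section~\ref{sec:lower} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:threshold}, and Section~\ref{sec:expansions} proves Theorem~\ref{thm:dichotomy}.

\subsection{Related work}
The closest work is~\cite{HMP26}, and we know of no later improvement of its bounds. Our algorithm is the quantifier elimination for modules of Baur~\cite{Bau76} and Monk~\cite{Mon75}, applied to whole blocks of variables. What we add to it is the analysis in terms of negations. Its two ingredients, discarding cosets of infinite index and inclusion--exclusion, also appear for lattices in~\cite{HMP26}. Bova and Martin~\cite{BM15} used Baur--Monk elimination for model checking on finite abelian groups, with the size of the entire sentence as parameter. Jonsson, Lagerkvist and Osipov~\cite{JLO24} studied existential formulae parameterised by the number of ``alien'' constraints, which include negated atoms.

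Chistikov, Haase, Hadizadeh and Mansutti~\cite{CHHM22} showed that unrestricted weak PA is as hard as Presburger arithmetic. Since the latter has elementary complexity, this does not by itself suggest a non-elementary dependence on $k$. The strategy of proving such a dependence by encoding hard instances with a parameter of order $\log^* n$ is due to Frick and Grohe~\cite{FG04}. Our Theorem~\ref{thm:compress} is in the spirit of Markov's theorem~\cite{Mar58} that logarithmically many negation gates suffice in Boolean circuits, although disjunction is free there and is not free here. The encodings of computations in Section~\ref{sec:lower} adapt classical techniques~\cite{FR74,FeR79,Fur82,Haa14}.

Theorem~\ref{thm:dichotomy} rests on the failure of rectangularity. This is a known cause of hardness for counting problems~\cite{BD07}. A closely related condition governs stability in Palyutin's work on Horn classes~\cite{Pal80}; see also~\cite{DFV24}.

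\section{Preliminaries}\label{sec:prelim}

We write $[m]$ for $\{1,\dots,m\}$ and $\log$ for the binary logarithm. Bold letters denote tuples, and an equation between tuples is the conjunction of the equations between their entries. For $\vec i\in\{0,1\}^\ell$, $\val(\vec i)$ is the number with binary expansion $\vec i$, most significant bit first. Algorithms are deterministic multi-tape Turing machines.

\subsection{Formulae}
Formulae are built from atomic formulae with $\exists$, $\land$ and $\lnot$. The symbols $\forall$, $\lor$ and $\to$ are abbreviations, and the negations hidden in them are counted. In particular, $\forall\vec x$ stands for $\lnot\exists\vec x\lnot$ and costs two negations whatever the length of $\vec x$. A \emph{block} is an occurrence of $\exists\vec x$ for a tuple $\vec x$. The \emph{size} of a formula is its length as a word over a finite alphabet. Our upper bounds for weak PA and weak LRA allow integer coefficients written in binary, while the lower bounds use only $0$, $1$ and $+$. Satisfiability and equivalence always refer to the structure under discussion.

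A formula without negations is \emph{primitive positive}, or \emph{pp}. By renaming bound variables and moving $\exists$ across $\land$, every formula can be brought in polynomial time into the \emph{normal form}
\begin{equation}\label{eq:nf}
\exists\vec y\,(\alpha\land\lnot\Phi_1\land\dots\land\lnot\Phi_r),
\end{equation}
where $r\geq0$, $\alpha$ is a possibly empty conjunction of atomic formulae, and each $\Phi_i$ is again in normal form. The number of negations does not change.

\subsection{Cosets}
We write $[H:H']$ for the index of a subgroup $H'$ in a group $H$, and put $1/\infty=0$. We use the following result of B.~H.~Neumann.

\begin{prop}[\cite{Neu54}]\label{prop:neumann}
If a group is the union of finitely many cosets of subgroups, then it is the union of those among them whose subgroup has finite index.
\end{prop}

\section{A framework for fixed-parameter tractability}\label{sec:framework}

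\subsection{Ideas underlying the framework}
A composition of $g(k)$ polynomial-time operations on representations of sets may have a running time whose degree grows with $k$. We avoid this by never passing the output of one linear algebra computation to the next stage as a set. Sets remain pp formulae assembled from pieces of the input, so their sizes only add up. Linear algebra is used only to find out which Boolean combination of these formulae is needed.

\subsection{What the framework achieves}
Call $\mcA$ a \emph{coset structure} if its domain $A$ is an abelian group and every atomic formula defines either the empty set or a coset of a subgroup of a power of $A$. The same is then true of every pp formula.

Let $\theta(\vec x,\vec y)$ be a satisfiable pp formula, defining a coset of the group $L$, and put
\[
H_{\vec y}(\theta)=\{\vec v:(\vec 0,\vec v)\in L\}.
\]
Every non-empty fibre $\{\vec v:\theta(\vec a,\vec v)\}$ is a coset of $H_{\vec y}(\theta)$. This group does not depend on $\vec a$.

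\begin{req}\label{req}
There are polynomial-time algorithms for the following tasks.
\begin{enumerate}
\item[(F1)] Decide whether a pp formula is satisfiable.
\item[(F2)] Given a tuple of variables $\vec y$ and pp formulae $\theta,\theta'$ such that $\theta\land\theta'$ is satisfiable, compute $[H_{\vec y}(\theta):H_{\vec y}(\theta\land\theta')]$ in binary, or report that it is infinite.
\end{enumerate}
\end{req}

A \emph{description} of a formula $\Phi$ consists of pp formulae $\beta_1,\dots,\beta_a$ and a Boolean circuit $D$ such that $\Phi$ is equivalent to $D(\beta_1,\dots,\beta_a)$. The free variables of each $\beta_j$ must be free in $\Phi$. We call $a$ the \emph{length} of the description.

\begin{prop}\label{prop:framework}
Let $\mcA$ be a coset structure satisfying Requirement~\ref{req}. Given a formula $\Phi$ of size $n$ with $k$ negations, one can in time $(\tow(k)\cdot n)^{O(1)}$ compute a description of $\Phi$ of length at most $\tow(k)$ and decide whether $\Phi$ is satisfiable.
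\end{prop}

\subsection{Eliminating a block of quantifiers}
The next two lemmas are the Baur--Monk argument in the form that we need.

\begin{lem}\label{lem:cover}
Let $X$ be a coset of a subgroup $H$ of an abelian group. Let $(X_j)_{j\in I}$ be a finite family of subsets of $X$, each empty or a coset. For $K\subseteq I$ let $X_K=X\cap\bigcap_{j\in K}X_j$. Put $\mu(K)=0$ if $X_K=\emptyset$, and $\mu(K)=1/[H:H_K]$ if $X_K$ is a coset of $H_K$. Then
\[
X\neq\bigcup_{j\in I}X_j\quad\iff\quad\sum_{K\subseteq I}(-1)^{|K|}\mu(K)>0.
\]
\end{lem}

\begin{proof}
Let $I_0=\{j\in I:\mu(\{j\})>0\}$. By Proposition~\ref{prop:neumann}, applied after a translation, the sets $X_j$ with $j\in I$ cover $X$ if and only if those with $j\in I_0$ do. Also, $\mu(K)=0$ unless $K\subseteq I_0$. The group $N=H\cap\bigcap_{j\in I_0}H_{\{j\}}$ has finite index in $H$, so $X$ consists of finitely many cosets of $N$. For $K\subseteq I_0$, the set $X_K$ is the union of a fraction $\mu(K)$ of them. By inclusion--exclusion, the sum in the statement is the fraction of these cosets that lie in no $X_j$ with $j\in I_0$.
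\end{proof}

\begin{lem}\label{lem:block}
Let $\mcA$ be as in Proposition~\ref{prop:framework}. Let $\alpha,\beta_1,\dots,\beta_m$ be pp formulae in the variables $\vec x,\vec y$, and let $s$ be their total size together with that of $\vec y$. For $J\subseteq[m]$ put $\theta_J=\alpha\land\bigwedge_{j\in J}\beta_j$. Given a family $\mcJ$ of subsets of $[m]$, one can compute in time $(2^ms)^{O(1)}$ a circuit that, together with the $2^m$ formulae $\exists\vec y\,\theta_J$, describes
\begin{equation}\label{eq:block}
\exists\vec y\,\big(\alpha\ \land\ \{j\in[m]:\beta_j\text{ holds}\}\in\mcJ\big).
\end{equation}
\end{lem}

\begin{proof}
For $J\subseteq K\subseteq[m]$, put $w_{J,K}=1/[H_{\vec y}(\theta_J):H_{\vec y}(\theta_K)]$ if $\theta_K$ is satisfiable, and $w_{J,K}=0$ otherwise. By Requirement~\ref{req}, each of these numbers can be computed in time $s^{O(1)}$.

Fix a value $\vec a$ of $\vec x$. Let $Y_K=\{\vec v:\theta_K(\vec a,\vec v)\}$, and let $t_K\in\{0,1\}$ be the truth value of $\exists\vec y\,\theta_K$ at $\vec a$. Condition~\eqref{eq:block} holds at $\vec a$ if and only if $Y_J\neq\bigcup_{j\notin J}Y_{J\cup\{j\}}$ for some $J\in\mcJ$. For each $J$, this inequation is equivalent to
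\begin{equation}\label{eq:test}
\sum_{J\subseteq K\subseteq[m]}(-1)^{|K\setminus J|}\,w_{J,K}\,t_K>0.
\end{equation}
Indeed, if $Y_J=\emptyset$ then both are false, and otherwise Lemma~\ref{lem:cover} applies. The coefficients in~\eqref{eq:test} do not depend on $\vec a$. The circuit takes the bits $t_K$ as inputs and tests whether~\eqref{eq:test} holds for some $J\in\mcJ$. It evaluates at most $2^m$ sums of at most $2^m$ rationals with $s^{O(1)}$ bits each, so it can be built within the stated time.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:framework}}
We may assume that $\Phi$ is in normal form. We process its subformulae of the form~\eqref{eq:nf} from the inside out. Consider one with $k'$ negations. Suppose that $\Phi_i$ has $k_i$ negations, so that $k'=r+\sum_ik_i$, and that we have a description of $\Phi_i$ of length $a_i\leq\tow(k_i)$. Let $\beta_1,\dots,\beta_m$ list all pp formulae in these descriptions, where $m=\sum_ia_i$. By evaluating the circuits on all $2^m$ inputs, we find the family $\mcJ$ of truth assignments to the $\beta_j$ under which all $r$ circuits output false. Lemma~\ref{lem:block} then gives a description of~\eqref{eq:nf} of length $a=2^m$.

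\emph{Length.} If $r=0$ then $a=1=\tow(0)$. Otherwise, we use the inequality
\[
\tow(i)+\tow(j)\leq2\tow(\max(i,j))\leq\tow(i+j+1).
\]
Applied $r-1$ times, it gives $m\leq\tow(k'-1)$, and so $a\leq\tow(k')$.

\emph{Size of the pp formulae.} We claim that in each computed description, of length $a$ say, every pp formula has size at most $(n+3)a^2-3$. Adding a conjunct costs its size plus three symbols. By induction, $\exists\vec y\,\theta_J$ therefore has size at most
\[
n+(n+3)\sum_ia_i^3\ \leq\ (n+3)(1+m^3)-3\ \leq\ (n+3)4^m-3,
\]
which proves the claim.

\emph{Time.} In every application of Lemma~\ref{lem:block} we thus have $2^m\leq\tow(k)$ and $s=O(n\tow(k)^3)$. The bound in that lemma does not involve the sizes of earlier circuits, which are used only to list $\mcJ$. Hence all circuits have size $(\tow(k)\cdot n)^{O(1)}$ with one fixed exponent, and each of the at most $k+1\leq n$ steps takes time $(\tow(k)\cdot n)^{O(1)}$.

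To decide satisfiability, we apply this procedure to the existential closure of $\Phi$. The resulting pp formulae are sentences. We decide them with (F1) and evaluate the circuit.\qed

\section{Instantiation of the framework}\label{sec:inst}

\subsection{Weak linear real and integer arithmetic}
Both $(\RR,0,1,+,=)$ and $(\ZZ,0,1,+,=)$ are coset structures.

\begin{lem}\label{lem:inst}
Weak LRA and weak PA satisfy Requirement~\ref{req}.
\end{lem}

\begin{proof}
A pp formula $\theta(\vec x,\vec y)$ can be rewritten in polynomial time as $\exists\vec u\,(P\vec x+Q\vec y+S\vec u=\vec b)$, with integer matrices $P,Q,S$ and an integer vector $\vec b$. If it is satisfiable, then $H_{\vec y}(\theta)=\{\vec v:\exists\vec u\ Q\vec v+S\vec u=\vec 0\}$.

Over $\RR$, Gaussian elimination decides solvability and finds the dimension of this vector space in polynomial time~\cite{Edm67}. The index in (F2) is $1$ if the two dimensions agree, and is infinite otherwise.

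Over $\ZZ$, the Hermite normal form of an integer matrix and its unimodular transformation matrix can be computed in polynomial time~\cite{KB79}. This decides solvability and gives a basis of the integer kernel of $[Q\mid S]$. Projecting this basis and computing a second Hermite normal form gives a basis of $H_{\vec y}(\theta)$. Let the columns of $B$ and $B'$ be the bases so obtained for $H_{\vec y}(\theta)$ and its subgroup $H_{\vec y}(\theta\land\theta')$. If their ranks differ, the index is infinite. Otherwise it is $|\det T|$, where $T$ is the unique matrix with $B'=BT$.
\end{proof}

Theorem~\ref{thm:main}(1) follows from Proposition~\ref{prop:framework} and Lemma~\ref{lem:inst}. So does the first half of Theorem~\ref{thm:threshold}, since $k<\log^* n$ means $\tow(k)<n$. The algorithms of~\cite{HMP26} also output the set of solutions in difference normal form, and this too is fixed-parameter tractable.

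\begin{cor}
Given a formula of weak PA (or weak LRA) of size $n$ with $k$ negations, one can in time $(\tow(k+1)\cdot n)^{O(1)}$ write its set of solutions as $U_0\setminus(U_1\setminus(\dots\setminus U_a))$, where each $U_i$ is a finite union of shifted lattices (or affine subspaces), each given by a point and a basis.
\end{cor}

\begin{proof}
Take a description $D(\beta_1,\dots,\beta_a)$ with $a\leq\tow(k)$, and let $S_0$ be the family of subsets of $[a]$ accepted by $D$. Let $V_i$ be the upward closure of $S_i$ and put $S_{i+1}=V_i\setminus S_i$. Then $S_i=V_i\setminus S_{i+1}$. By induction, all members of $S_i$ have at least $i$ elements, so $S_{a+1}=\emptyset$. Let $U_i$ be the union, over $J\in V_i$, of the sets defined by $\bigwedge_{j\in J}\beta_j$. A point and a basis for each non-empty one are found as in Lemma~\ref{lem:inst}.
\end{proof}

\subsection{One variable per inequality}
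The remaining theory treated in~\cite{HMP26} is that of $\ZZ$ with atomic formulae $x\leq c$ and $x\geq c$. It is not a coset structure, but the same approach works. As it has no equality between variables, no tower arises.

\begin{prop}
In this theory, satisfiability of formulae of size $n$ with $k$ negations can be decided in time $2^{O(k)}n^{O(1)}$. Under the Exponential Time Hypothesis, time $2^{o(k)}n^{O(1)}$ is impossible.
\end{prop}

\begin{proof}
Call a conjunction of atomic formulae a \emph{box}. We express each formula in normal form with $k$ negations as a Boolean function of $k+1$ boxes, given by its truth table. By induction, the part of~\eqref{eq:nf} after $\exists\vec y$ has the form $g(\beta_0,\dots,\beta_k)$. Split $\beta_j$ as $\beta_j'\land\beta_j''$, where $\beta_j''$ collects the inequalities on $\vec y$. Let $V\subseteq\{0,1\}^{k+1}$ be the set of vectors of truth values that $(\beta_0'',\dots,\beta_k'')$ can take. Then~\eqref{eq:nf} is equivalent to $g'(\beta_0',\dots,\beta_k')$, where $g'(\vec t)=\bigvee_{\vec v\in V}g(\vec t\land\vec v)$ and $\land$ acts entrywise.

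For a single variable, the attainable vectors are found by testing $0$ and the points $c-1,c,c+1$ for each constant $c$ in the input. The set $V$ consists of the entrywise conjunctions of one such vector for each variable in $\vec y$. It can be computed one variable at a time in time $2^{O(k)}n^{O(1)}$. Boxes never grow, so the upper bound follows.

For the lower bound, each clause of a 3-CNF is the negation of a box, if $x\geq1$ is read as true and $x\leq0$ as false. Under the hypothesis, 3-CNFs with $k$ clauses cannot be decided in time $2^{o(k)}$~\cite{IPZ01}.
\end{proof}

\section{Saving negations}\label{sec:compress}

In this section, $\mcA$ is any structure whose only relation is equality and which has constants $0$ and $1$ denoting different elements. We prove the following.

\begin{thm}\label{thm:compress}
There is a polynomial-time algorithm that, given a formula over $\mcA$ of size $n$ with $q$ blocks, returns an equivalent formula with at most $q+\log^* n+17$ negations.
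\end{thm}

\subsection{One negation for one exponential}
A \emph{clause} is a formula $\alpha\to\beta\lor\gamma$, written as $\lnot(\alpha\land\lnot\beta\land\lnot\gamma)$, where $\alpha,\beta,\gamma$ are conjunctions of equations. It has \emph{width at most $w$} if each of the three conjunctions has at most $w$ equations. Using $0=0$ and $0=1$, we regard $\beta\lor\gamma$, $\alpha\to\beta$, $\lnot\alpha$ and $\beta$ as clauses too. A clause costs three negations regardless of its width.

A conjunction of $2^r$ clauses is false when one of them is violated, and we can pick out that clause by halving the list $r$ times. Each halving step is a single wide clause. So the statement that some clause is violated is again expressed by clauses, and by exponentially fewer of them.

\begin{lem}\label{lem:step}
Let $\Gamma$ be a conjunction of $m\geq2$ clauses of width at most $w$. One can compute in time polynomial in $w$ and the size of $\Gamma$ an equivalent formula
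\[
\lnot\exists\vec u\,(\eta\land\Gamma'),
\]
where $\eta$ is a conjunction of $O(mw)$ equations and $\Gamma'$ is a conjunction of $\lceil\log m\rceil+2$ clauses of width at most $6mw$. All terms in $\Gamma'$ are variables or constants.
\end{lem}

\begin{proof}
Let $r=\lceil\log m\rceil$. By adding trivially true clauses and equations $0=0$, we may assume that there are exactly $2^r$ clauses and that each of their three conjunctions has exactly $w$ equations. There are then conjunctions $\alpha^*(\vec z),\beta^*(\vec z),\gamma^*(\vec z)$ of $w$ equations each, in $6w$ distinct variables $\vec z$, such that the $j$th clause is
\[
\alpha^*(\vec t_j)\to\beta^*(\vec t_j)\lor\gamma^*(\vec t_j)
\]
for a tuple $\vec t_j$ of $6w$ terms. Let $\vec t$ be the concatenation of $\vec t_1,\dots,\vec t_{2^r}$. For $0\leq i\leq r$, let $\vec u_i$ be a tuple of $6w2^{r-i}$ fresh variables. For $i<r$, let $\vec u_i^{L}$ and $\vec u_i^{R}$ be its left and right halves. Put $\vec u=(\vec u_0,\dots,\vec u_r)$ and
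\begin{align*}
\eta&:=\ \vec u_0=\vec t\ \land\ \alpha^*(\vec u_r),\\
\Gamma'&:=\ \bigwedge_{i=1}^r\big(\vec u_i=\vec u_{i-1}^{L}\lor\vec u_i=\vec u_{i-1}^{R}\big)\ \land\ \lnot\beta^*(\vec u_r)\ \land\ \lnot\gamma^*(\vec u_r).
\end{align*}
Fix values for the variables of $\Gamma$. Subject to $\vec u_0=\vec t$ and the first $r$ clauses of $\Gamma'$, the possible values of $\vec u_r$ are exactly the values of $\vec t_1,\dots,\vec t_{2^r}$. So $\exists\vec u\,(\eta\land\Gamma')$ holds if and only if $\alpha^*(\vec t_j)\land\lnot\beta^*(\vec t_j)\land\lnot\gamma^*(\vec t_j)$ holds for some $j$, that is, if and only if $\Gamma$ is false. Finally, $\Gamma'$ has $r+2$ clauses, of width at most $3w2^r\leq6mw$.
\end{proof}

\begin{lem}\label{lem:iterate}
Given a conjunction of $m$ clauses, one can compute in polynomial time an equivalent formula with at most $\log^* m+15$ negations.
\end{lem}

\begin{proof}
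As long as more than five clauses remain, apply Lemma~\ref{lem:step} to them. Each round adds one negation outside the clauses and strictly decreases their number. The final clauses contain at most $15$ negations.

It remains to bound the number of rounds and the size. Assume $m>5$ and let $h=\log^* m$. If there are at most $4\tow(j+1)$ clauses before a round, where $j\geq1$, then there are at most $\tow(j)+4\leq4\tow(j)$ after it. So at most $h-1$ rounds bring their number down to at most $4\tow(1)=8$, and one more brings it to at most five.

The first round multiplies the width by at most $6m$, and each later round by at most $6(\log m+3)$. If the initial width is $w$, all widths are therefore at most
\[
6mw\cdot\big(6(\log m+3)\big)^{\log^* m}=O(m^2w).
\]
After the first round, the clauses contain only variables and constants as terms. So the input of every round has size bounded by one fixed polynomial in the size of the original conjunction, and the total time is polynomial.
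\end{proof}

\subsection{Proof of Theorem~\ref{thm:compress}}
Bring the formula into prenex form with at most $q$ existential or universal blocks, and merge adjacent blocks of the same kind. At most $\lceil q/2\rceil$ universal blocks remain, so the prefix costs at most $q+1$ negations.

The matrix $\psi$ has at most $n$ subformulae. We apply Tseitin's transformation to it. For each subformula $g$ take a fresh variable $b_g$, abbreviate the equation $b_g=0$ by $\hat g$, and write down two clauses:
\[
\begin{array}{lll}
g\to\hat g,&\hat g\to g&\text{if $g$ is an equation;}\\[2pt]
\hat g_1\land\hat g_2\to\hat g,\quad&\hat g\to\hat g_1\land\hat g_2\quad&\text{if $g=g_1\land g_2$;}\\[2pt]
\lnot(\hat g\land\hat g_1),&\hat g\lor\hat g_1&\text{if $g=\lnot g_1$.}
\end{array}
\]
Together these say that each $\hat g$ has the same truth value as $g$, which can always be arranged because $0\neq1$. Let $\Gamma$ be the conjunction of these clauses and $\hat\psi$. Then $\psi$ is equivalent to $\exists\vec b\,\Gamma$. As $\Gamma$ has at most $2n+1\leq2^n$ clauses, Lemma~\ref{lem:iterate} replaces it by a formula with at most $\log^* n+16$ negations.\qed

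\section{Lower bounds for weak linear arithmetic}\label{sec:lower}

By Theorem~\ref{thm:compress}, we may now use Boolean connectives freely as long as the number of blocks stays bounded. We use this freedom to simulate Turing machines.

\subsection{Encoding computations}
A formula $\Mem(\vec x;\vec i)$ \emph{shatters} $\{0,1\}^\ell$ if for every $S\subseteq\{0,1\}^\ell$ there is a value of $\vec x$ such that, for all $\vec i\in\{0,1\}^\ell$, $\Mem(\vec x;\vec i)$ holds exactly when $\vec i\in S$.

\begin{lem}\label{lem:tableau}
There is an absolute constant $c_0$ for which the following holds in weak PA and in weak LRA. Fix a non-deterministic one-tape Turing machine $M$. Suppose we are given a word $w$, a number $\ell$ such that $|w|$ and the length of every run of $M$ on $w$ are at most $2^\ell-4$, and a formula $\Mem$ of size $s$ with $q$ blocks that shatters $\{0,1\}^{2\ell}$. Then one can construct in time $O((|w|+\ell+s)^{c_0})$ a sentence with $O(q+1)$ blocks that is true if and only if $M$ accepts $w$. The implied constants depend only on $M$.
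\end{lem}

\begin{proof}
As in the proof of the Cook--Levin theorem, $M$ accepts $w$ if and only if there is a $2^\ell\times2^\ell$ table over an alphabet $\Delta$ whose first row is the initial configuration, whose $2\times3$ windows are all legal, and which contains an accepting symbol. Both $\Delta$ and the set of legal windows depend only on $M$.

The sentence existentially quantifies a tuple $\vec x_\delta$ for each $\delta\in\Delta$. For $\vec t,\vec p\in\{0,1\}^\ell$, we read $\Mem(\vec x_\delta;\vec t,\vec p)$ as ``the cell in row $\val(\vec t)$ and column $\val(\vec p)$ holds $\delta$''. The sentence then states the following, with all tuples restricted to $\{0,1\}^\ell$.
\begin{enumerate}
\item For all $\vec t,\vec p$, the cell $(\vec t,\vec p)$ holds exactly one symbol.
\item For all consecutive $\vec t,\vec t'$ and all consecutive $\vec p,\vec p',\vec p''$, the six cells form a legal window.
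\item For all $\vec p$ and each $\delta$, if the initial configuration has $\delta$ at position $\val(\vec p)$, then the cell $(\vec 0,\vec p)$ holds $\delta$.
\item Some cell holds an accepting symbol.
\end{enumerate}
Membership in $\{0,1\}^\ell$, being consecutive, and the premise in (3) are quantifier-free conditions with $O(\ell^2+\ell|w|)$ equations. The number of copies of $\Mem$ depends only on $M$, and there are five further blocks. Since $\Mem$ shatters $\{0,1\}^{2\ell}$, every table is represented by some choice of the $\vec x_\delta$. Conversely, every choice satisfying (1) represents a table.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}
We first shatter a set of size $N^d$ by a formula whose size is a polynomial in $N$ of degree independent of $d$.

\begin{lem}\label{lem:polyshatter}
Fix $d\geq1$. Given $N=2^\lambda$ with $\lambda\geq1$, one can construct in time $O(N^3)$ a formula with $O(1)$ blocks that shatters $\{0,1\}^{d\lambda}$, both over $\ZZ$ and over $\RR$. The implied constants depend only on $d$.
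\end{lem}

\begin{proof}
We use the standard device for sharing subformulae~\cite{FeR79}. Write $\All_j\phi(\vec t_j)$ for the formula $\forall\vec z\,(\bigvee_{j=0}^{N-1}\vec z=\vec t_j\to\phi(\vec z))$. It is equivalent to $\bigwedge_{j=0}^{N-1}\phi(\vec t_j)$ but contains only one copy of $\phi$.

Let $B_r=2^{N^r}$, so that $B_0=2$ and $B_{r+1}=B_r^N$. We define formulae with the following meanings.
\begin{itemize}
\item $\Mul_r(u,v)$ says that $v=B_r\,u$.
\item $\Int_r(x)$ says that $x$ is an integer with $0\leq x<B_r$.
\item For such $x$ and for $\vec i\in\{0,1\}^{r\lambda}$, $\Mem_r(x;\vec i)$ says that the bit of $x$ of weight $2^{\val(\vec i)}$ is $1$.
\end{itemize}
For $r=0$ these are $v=u+u$, $x=0\lor x=1$ and $x=1$, respectively. Let $\vec x=(x_0,\dots,x_{N-1})$, let $\bin(j)\in\{0,1\}^\lambda$ be the binary expansion of $j$, and put
\begin{align*}
\Mul_{r+1}(u,v)&:=\exists u_0,\dots,u_N\,\big(u_0=u\land u_N=v\land\All_j\Mul_r(u_j,u_{j+1})\big),\\
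\Dig_r(x,\vec x)&:=\exists h_0,\dots,h_N,g_0,\dots,g_{N-1}\,\Big(h_0=x\land h_N=0\land\bigwedge_{j<N}h_j=x_j+g_j\\
&\hspace{4.5cm}\land\All_j\Mul_r(h_{j+1},g_j)\land\All_j\Int_r(x_j)\Big),\\
\Int_{r+1}(x)&:=\exists\vec x\ \Dig_r(x,\vec x),\\
\Mem_{r+1}(x;\vec e,\vec i)&:=\exists\vec x,y\,\Big(\Dig_r(x,\vec x)\land\bigvee_{j<N}(\vec e=\bin(j)\land y=x_j)\land\Mem_r(y;\vec i)\Big).
\end{align*}
By Horner's rule, $\Dig_r(x,\vec x)$ says that $x=\sum_{j<N}x_jB_r^j$ with integer digits $0\leq x_j<B_r$. For $0\leq i<N^r$, bit $i$ of $x_j$ is then bit $jN^r+i$ of $x$. The stated meanings follow by induction, and so $\Mem_d$ shatters $\{0,1\}^{d\lambda}$.

Unfolding $\Mem_d$ uses these definitions a number of times that depends only on $d$. Each use contributes $O(1)$ blocks and $O(N\lambda)$ occurrences of variables and other symbols. This gives the bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
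Let $L$ be any language in PTIME. It is decided by a one-tape machine in at most $m^d$ steps on words of length $m\geq2$, for some $d\geq1$. Given such a word, let $N=2^\lambda$ be the least power of two with $N\geq m+4$, and put $\ell=d\lambda$. Then $2^\ell\geq m^d+4$. Apply Lemma~\ref{lem:polyshatter} with $2d$ in place of $d$, then Lemma~\ref{lem:tableau}, then Theorem~\ref{thm:compress}. This reduces $L$ to deciding sentences with at most $\log^* m+C_L$ negations, in time $O(m^{c_1})$. The constant $C_L$ and the implied constant depend on $L$, but \emph{the integer $c_1$ does not}.

Now suppose that an algorithm decides formulae of size $n$ with at most $k$ negations in time $f(k)\cdot n^c$, where $c$ and the values of $f$ are positive integers. Put $e=c\,c_1+2$. For a standard binary encoding $\langle D\rangle$ of deterministic multi-tape machines $D$, let
\[
L=\{w=\langle D\rangle10^j:\ j\geq0\text{ and $D$ does not accept $w$ within $|w|^e$ steps}\}.
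\]
This language is in PTIME by simulation. Let $D$ be the machine that decides $L$ by running the reduction and then the assumed algorithm. On words of length $m$, it runs in time $O(f(\log^* m+C_L)\cdot m^{e-2})$.

For every $m>|\langle D\rangle|$ there is a word $w=\langle D\rangle10^j$ of length $m$. If $D$ halted on $w$ within $m^e$ steps, it would accept $w$ if and only if $w\notin L$. So it takes more than $m^e$ steps. Hence $f(\log^* m+C_L)\geq m$ for all large $m$. Taking $m=\tow(k-C_L)$ gives $f(k)\geq\tow(k-C_L)$ for all large $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}
Over the integers, the Chinese remainder theorem lets us shatter exponentially large sets with a bounded number of blocks.

\begin{lem}\label{lem:expshatter}
Given $\ell\geq1$, one can construct in time $\ell^{O(1)}$ a formula of weak PA with four blocks that shatters $\{0,1\}^\ell$.
\end{lem}

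\begin{proof}
For a tuple $\vec p=(p_1,\dots,p_s)$, let $\Prod(\vec p;z,v)$ be
\begin{align*}
\exists h_0,\dots,h_s\,\Big(&h_0=0\land h_s=v\land{}\\
&\bigwedge_{j=1}^s\big((p_j=0\land h_j=h_{j-1}+h_{j-1})\lor(p_j=1\land h_j=h_{j-1}+h_{j-1}+z)\big)\Big).
\end{align*}
It says that $\vec p\in\{0,1\}^s$ and $v=\val(\vec p)\cdot z$. With $\vec p$ of length $s=2\ell+4$, let $\Mem(x,y;\vec i)$ be
\[
\exists\vec p,z,z',v,v'\,\Big(\bigvee_{j=1}^{s-1}p_j=1\ \land\ \Prod(\vec p;z,x)\land\Prod(\vec i;1,v)\land\Prod(\vec p;z',v')\land y=v+v'\Big).
\]
It says that some integer $p$ with $2\leq p<2^s$ divides both $x$ and $y-\val(\vec i)$.

Let $\pi$ be the prime counting function. Chebyshev's inequalities $2^t\leq\binom{2t}{t}\leq(2t)^{\pi(2t)}$ give $\pi(2^s)\geq2^{s-1}/s\geq2^{\ell+1}$. So there are distinct primes $p_{\vec j}\in[2^\ell,2^s)$, one for each $\vec j\in\{0,1\}^\ell$. Given $S\subseteq\{0,1\}^\ell$, put $x=\prod_{\vec j\in S}p_{\vec j}$, and choose $y$ with $y\equiv\val(\vec j)\pmod{p_{\vec j}}$ for all $\vec j\in S$.

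If $\vec i\in S$, then $p_{\vec i}$ witnesses $\Mem(x,y;\vec i)$. Conversely, a witness $p$ divides $x$, so it has a prime factor $p_{\vec j}$ with $\vec j\in S$. Then $\val(\vec i)\equiv y\equiv\val(\vec j)\pmod{p_{\vec j}}$. Both values lie in $[0,p_{\vec j})$, so $\vec i=\vec j\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The first half was shown in Section~\ref{sec:inst}. For the second, fix a non-deterministic one-tape machine that decides a NEXPTIME-complete language in exponential time. Lemmas~\ref{lem:tableau} and~\ref{lem:expshatter}, with $\ell$ polynomial in the input length, reduce this language in polynomial time to sentences of weak PA with a bounded number $q$ of blocks. Apply Theorem~\ref{thm:compress}, and if necessary add conjuncts $0=0$ so that the size does not decrease. If the resulting sentence has size $n$, it has at most $\log^* n+q+17$ negations.
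\end{proof}

\section{Expansions of weak Presburger arithmetic}\label{sec:expansions}

\subsection{A necessary condition for tractability}
A formula $\rho(\vec x,\vec y)$ is \emph{rectangular} if $\rho(\vec a,\vec c)$, $\rho(\vec a,\vec d)$ and $\rho(\vec b,\vec c)$ always imply $\rho(\vec b,\vec d)$. In a coset structure, every pp formula is rectangular. The next theorem shows that, unless $\mathrm{P}=\mathrm{NP}$, every structure whose fixed-negation fragments are all tractable shares this property.

\begin{thm}\label{thm:rect}
Let $\mcA$ be any structure in which some pp formula is not rectangular. Then satisfiability over $\mcA$ is NP-hard for formulae with five negations.
\end{thm}

\begin{proof}
Let $\rho(\vec x,\vec y)$ be such a formula and write $F(\vec x)=\{\vec y:\rho(\vec x,\vec y)\}$. Let $\phi$ be a 3-CNF in the variables $p_1,\dots,p_n$. Below, $i$ and $j$ range over $[n]$, $l$ over the $2n$ literals, and $C$ over the clauses of $\phi$. The complement of $l$ is $\bar l$.

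Take tuples of variables $\vec a,\vec b,\vec x_l,\vec z_{i,j}$ of the length of $\vec x$, and tuples $\vec c,\vec d,\vec u_l,\vec y_i,\vec y_C$ of the length of $\vec y$. Define
\[
S_i=F(\vec a)\cap\bigcap_jF(\vec z_{i,j}),\qquad
S_l=S_i\cap F(\vec x_l)\ \text{ for }l\in\{p_i,\bar p_i\},\qquad
S_C=F(\vec a)\cap\bigcap_{l\in C}F(\vec x_{\bar l}).
\]
Membership in each of these sets is a pp formula. Put
\begin{align*}
\Theta&:=\lnot\exists(\vec u_l)_l\,\Big(\bigwedge_l\vec u_l\in S_l\ \land\ \lnot\bigwedge_l\vec u_l\in F(\vec b)\Big),\\
\Xi&:=\lnot\exists(\vec z_{i,j})_{i,j},(\vec y_i)_i,(\vec y_C)_C\,\Big(\bigwedge_i(\vec c\in S_i\land\vec y_i\in S_i)\land\bigwedge_C\vec y_C\in S_C\land\Theta\\
&\hspace{5.2cm}\land\lnot\Big(\bigwedge_i\vec y_i\in F(\vec b)\land\bigwedge_C\vec y_C\in F(\vec b)\Big)\Big),\\
\Phi&:=\rho(\vec a,\vec c)\land\rho(\vec a,\vec d)\land\rho(\vec b,\vec c)\land\lnot\rho(\vec b,\vec d)\land\bigwedge_l\rho(\vec x_l,\vec c)\land\Xi.
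\end{align*}
The formula $\Phi$ has five negations and is computable in polynomial time.

Call a set \emph{small} if it is contained in $F(\vec b)$. Assume that the conjuncts of $\Phi$ other than $\Xi$ hold. If $\vec c\in S_i$ for all $i$, then all sets $S_i$, $S_l$ and $S_C$ contain $\vec c$. A product of non-empty sets is contained in a power of $F(\vec b)$ if and only if each factor is small. So in this case $\Theta$ says that every $S_l$ is small, and $\Xi$ is equivalent to the following statement.
\begin{quote}
$(*)$\ For every choice of the $\vec z_{i,j}$ such that every $S_i$ contains $\vec c$ and every $S_l$ is small, all sets $S_i$ and $S_C$ are small.
\end{quote}

Suppose that $\phi$ has a satisfying assignment. Let $\vec a,\vec b,\vec c,\vec d$ witness that $\rho$ is not rectangular. Put $\vec x_l=\vec a$ if $l$ is true and $\vec x_l=\vec b$ otherwise. Each clause $C$ contains a true literal $l$, so $S_C\subseteq F(\vec x_{\bar l})=F(\vec b)$. For each $i$ we have $S_i=S_l$, where $l$ is the true literal over $p_i$. Hence $(*)$ holds, and $\Phi$ is satisfied.

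Conversely, fix a solution of $\Phi$. Taking every $\vec z_{i,j}$ equal to $\vec b$ in $(*)$ shows that every $S_C$ is small. We now choose literals $l_i\in\{p_i,\bar p_i\}$, one after another, such that
\[
T_i=F(\vec a)\cap F(\vec x_{l_1})\cap\dots\cap F(\vec x_{l_i})
\]
is not small. The set $T_0=F(\vec a)$ is not small because it contains $\vec d$. Given $l_1,\dots,l_{i-1}$, put $\vec z_{i,j}=\vec x_{l_j}$ for $j<i$ and $\vec z_{i,j}=\vec a$ for $j\geq i$. For $i'\neq i$, put $\vec z_{i',j}=\vec b$ for all $j$. Then $S_1,\dots,S_n$ all contain $\vec c$, and $S_i=T_{i-1}$ is not small. By $(*)$, some $S_l$ is not small. Since $S_{i'}$ is small for $i'\neq i$, this $l$ is a literal over $p_i$. We take $l_i=l$, so that $T_i=S_l$.

Consider the assignment that makes $l_1,\dots,l_n$ true. If it falsified a clause $C$, we would have $T_n\subseteq S_C$, and $T_n$ would be small. So it satisfies $\phi$.
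\end{proof}

\subsection{Proof of Theorem~\ref{thm:dichotomy}}
Subgroups of $\ZZ^d$ are finitely generated, so every shifted lattice has a pp definition in weak PA, as does the empty set. If all $R_i$ are of this kind, we substitute their definitions and apply Theorem~\ref{thm:main}(1).

Otherwise, some $R=R_i$ is non-empty and not a coset. Then there are $\vec a,\vec b,\vec e\in R$ with $\vec b-\vec a+\vec e\notin R$. The formula $\rho(\vec x,\vec y):=R(\vec x+\vec y)$ is not rectangular, as witnessed by $\vec a$, $\vec b$, $\vec c=\vec 0$ and $\vec d=\vec e-\vec a$. These four fixed tuples of integers can be specified by equations. We use these equations in place of the first four conjuncts of $\Phi$ in the proof of Theorem~\ref{thm:rect}, which leaves four negations.\qed

\subsection{Octagon arithmetic}
For octagon arithmetic, Proposition~\ref{prop:octagon} needs only two negations. Assuming $\mathrm{P}\neq\mathrm{NP}$, that number is optimal, by the well-known elimination procedure for such constraints (see, e.g.,~\cite{HS97}).

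\begin{prop}
Satisfiability for octagon arithmetic with at most one negation is in PTIME.
\end{prop}

\begin{proof}
Allow also inequalities $\pm x\leq c$ and $0\leq c$. To eliminate $\exists y$ from a conjunction, replace $\pm2y\leq c$ by $\pm y\leq\lfloor c/2\rfloor$. Every bound on $y$ is now an integer-valued term $\pm x+c$ or $c$. So a value for $y$ exists if and only if each lower bound is at most each upper bound, and these conditions are again inequalities of the allowed kind. Keep only the smallest constant for each left-hand side. The number of inequalities then stays quadratic in the number of variables, and each elimination adds at most one bit to the constants. Thus any number of variables can be eliminated in polynomial time.

This decides formulae without negation. A formula with one negation has the normal form $\exists\vec x\,(\alpha\land\lnot\exists\vec y\,\beta)$. After eliminating $\vec y$, it remains to test, for each resulting inequality $t\leq c$, whether $\alpha\land-t\leq-c-1$ is satisfiable.
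\end{proof}

\section{Conclusion}

Weak PA and weak LRA are fixed-parameter tractable in the number $k$ of negations, and the best possible dependence on $k$ is a tower of height $k\pm O(1)$. Unless $\mathrm{P}=\mathrm{NP}$, the only relations that can be added to weak PA without losing tractability for some fixed $k$ are those it already defines without negation.

We have not optimised the additive constants in Theorems~\ref{thm:main} and~\ref{thm:threshold}, and we do not know whether the number four in Theorem~\ref{thm:dichotomy} can be lowered. For general structures, a gap remains between the sufficient condition of Proposition~\ref{prop:framework} and the necessary condition of Theorem~\ref{thm:rect}. Finite structures are a natural place to try to close it.

\begin{thebibliography}{CHHM22}

\bibitem[Bau76]{Bau76}
W.~Baur. Elimination of quantifiers for modules. \emph{Israel J. Math.}, 25:64--70, 1976.

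\bibitem[BD07]{BD07}
A.~A. Bulatov and V.~Dalmau. Towards a dichotomy theorem for the counting constraint satisfaction problem. \emph{Inf. Comput.}, 205(5):651--678, 2007.

\bibitem[BM15]{BM15}
S.~Bova and B.~Martin. First-order queries on finite abelian groups. In \emph{CSL}, LIPIcs 41, pages 41--59, 2015.

\bibitem[CHHM22]{CHHM22}
D.~Chistikov, C.~Haase, Z.~Hadizadeh and A.~Mansutti. Higher-order quantified Boolean satisfiability. In \emph{MFCS}, LIPIcs 241, pages 33:1--33:15, 2022.

\bibitem[DFV24]{DFV24}
B.~De Bondt, I.~Farah and A.~Vignati. Saturation of reduced products. arXiv:2401.12539, 2024.

\bibitem[Edm67]{Edm67}
J.~Edmonds. Systems of distinct representatives and linear algebra. \emph{J. Res. Nat. Bur. Standards}, 71B:241--245, 1967.

\bibitem[FG04]{FG04}
M.~Frick and M.~Grohe. The complexity of first-order and monadic second-order logic revisited. \emph{Ann. Pure Appl. Logic}, 130:3--31, 2004.

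\bibitem[FR74]{FR74}
M.~J. Fischer and M.~O. Rabin. Super-exponential complexity of Presburger arithmetic. In \emph{Complexity of Computation}, SIAM--AMS Proc. 7, pages 27--41, 1974.

\bibitem[FR79]{FeR79}
J.~Ferrante and C.~W. Rackoff. \emph{The Computational Complexity of Logical Theories}. Lecture Notes in Mathematics 718, Springer, 1979.

\bibitem[F\"ur82]{Fur82}
M.~F\"urer. The complexity of Presburger arithmetic with bounded quantifier alternation depth. \emph{Theor. Comput. Sci.}, 18:105--111, 1982.

\bibitem[Haa14]{Haa14}
C.~Haase. Subclasses of Presburger arithmetic and the weak EXP hierarchy. In \emph{CSL-LICS}, pages 47:1--47:10, 2014.

\bibitem[HMP26]{HMP26}
C.~Haase, A.~Mansutti and A.~Pouly. On polynomial-time decidability of $k$-negations fragments of first-order theories. \emph{Log. Methods Comput. Sci.}, 22(1), article 21, 2026. arXiv:2407.18420. Extended abstract in MFCS 2023.

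\bibitem[HS97]{HS97}
W.~Harvey and P.~J. Stuckey. A unit two variable per inequality integer constraint solver for constraint logic programming. In \emph{Australasian Computer Science Conference}, 1997.

\bibitem[IPZ01]{IPZ01}
R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem[JLO24]{JLO24}
P.~Jonsson, V.~Lagerkvist and G.~Osipov. CSPs with few alien constraints. In \emph{CP}, 2024. arXiv:2408.12909.

\bibitem[KB79]{KB79}
R.~Kannan and A.~Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. \emph{SIAM J. Comput.}, 8(4):499--507, 1979.

\bibitem[Mar58]{Mar58}
A.~A. Markov. On the inversion complexity of a system of functions. \emph{J. ACM}, 5(4):331--334, 1958.

\bibitem[Min06]{Min06}
A.~Min\'e. The octagon abstract domain. \emph{Higher-Order Symb. Comput.}, 19(1):31--100, 2006.

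\bibitem[Mon75]{Mon75}
L.~Monk. \emph{Elementary-Recursive Decision Procedures}. PhD thesis, University of California, Berkeley, 1975.

\bibitem[Neu54]{Neu54}
B.~H. Neumann. Groups covered by permutable subsets. \emph{J. London Math. Soc.}, 29:236--248, 1954.

\bibitem[NP22]{NP22}
D.~Nguyen and I.~Pak. Short Presburger arithmetic is hard. \emph{SIAM J. Comput.}, 51(2), 2022.

\bibitem[Pal80]{Pal80}
E.~A. Palyutin. Categorical Horn classes, I. \emph{Algebra and Logic}, 19, 1980.

\bibitem[Sca84]{Sca84}
B.~Scarpellini. Complexity of subcases of Presburger arithmetic. \emph{Trans. Amer. Math. Soc.}, 284(1):203--218, 1984.

\end{thebibliography}

\end{document}
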